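\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\risk}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}

\title{The fundamental limit of jet tagging:\\
A law for the gap and a consistent estimate of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generative models with tractable likelihoods are used to estimate the best
possible performance of a jet tagger. The resulting optimum lies far above
trained taggers for top jets and much closer to them for $W$, $Z$ and
$H\to gg$ jets. Numerical studies trace much of the top-tagging gap to the
generators, but give neither a formula nor a correction. In this note we derive
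both, for autoregressive generators that fit one next-token distribution per
context to $n$ jets, with a number of parameters proportional to $n$. We prove
that their optimal ROC curve is that of the true jets supplemented by one
fictitious Gaussian measurement of explicit strength. The best tagger trained on
$m$ synthetic jets recovers exactly the fraction $m/(n+m)$ of this strength. The
strength is amplified by the background rejection, so the gap can be strongly jet
dependent even when all classes radiate identically. We then show that two
half-sample generators per class give a consistent estimate of the true limit.
The results are asymptotic, and their extension to transformers remains open.
\end{abstract}

\section{Introduction}

The likelihood ratio of signal and background jets bounds the performance of
every tagger, but it cannot be evaluated for a realistic simulation.
Ref.~\cite{Geuskens} therefore replaced the JetClass simulation~\cite{Qu} by
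autoregressive generators~\cite{Finke} whose likelihoods are known. On synthetic
top and QCD jets, the optimal rejection at $50\%$ efficiency was about 3300,
while trained taggers reached about 550. Ref.~\cite{Koller} found much smaller
gaps for $W$, $Z$ and $H\to gg$ jets. It left open the origin of this
difference, the dependence of the limit on training statistics, and a criterion
for its convergence.

Two further studies bear directly on these questions. Ref.~\cite{Pang} showed
numerically that autoregressive generators can inflate the optimum, increasingly
so for small training sets. It proposed overfitting as the cause, and illustrated
with shifted Gaussians that well-separated classes are sensitive to small errors.
Ref.~\cite{Kasieczka} found a break in the scaling of the classifier loss when
the synthetic sample becomes as large as the training set of the generator, and
used it as a test for memorization. These studies detect the inflation. They do
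not predict its size, bound the part that an arbitrary tagger can learn, or
correct for it.

In this note we solve these three problems for a class of autoregressive
generators with arbitrary, fixed contexts. Theorem~\ref{thm:law} places the true
limit, the best trained tagger and the generator-based limit on a single family
of ROC curves. Proposition~\ref{prop:gap} identifies what controls the gap for a
given jet class. Theorem~\ref{thm:est} gives an estimate of the true limit that
is consistent in a regime where the estimate of Refs.~\cite{Geuskens,Koller} is
not. The theorems are proved in the Appendix. No simulations are used.

\section{The setup}\label{sec:setup}

A jet is a padded sequence $x=(x_1,\dots,x_\ell)$ of tokens from a finite
vocabulary. For each class $c\in\{S,B\}$, with $B$ denoting QCD, we assume that
the true density has the form
\begin{equation}
 p_c(x)=\prod_{i=1}^{\ell}p_c(x_i|s_i).
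\end{equation}
The \emph{context} $s_i$ consists of the position $i$ and an arbitrary fixed
function of $x_1,\dots,x_{i-1}$, for instance the quantized output of a frozen
network. It may differ between the classes. The generator $\hat p_c$ is the
maximum-likelihood fit to $n$ independent true jets: it replaces each $p_c(a|s)$
by the observed frequency, with any rule for unseen contexts. Similar models have
been used to study recursive training of language models~\cite{Seddik}. The
architecture contains the truth and the optimization is exact, so finite training
statistics are the only source of error.

Let $\lambda_c(s)$ be the expected number of training jets with context $s$, and
let $\lambda_c(s,a)=\lambda_c(s)p_c(a|s)$. For $p_c(x)>0$ we define the
\emph{noise}
\begin{equation}\label{eq:v}
 v_c(x)=\sum_{i=1}^{\ell}\left[\frac1{\lambda_c(s_i,x_i)}
        -\frac1{\lambda_c(s_i)}\right],
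 \qquad v(x)=v_S(x)+v_B(x).
\end{equation}
A pair $(s,a)$ occurs with probability $\lambda_c(s,a)/n$. Summing over the pairs
that can occur gives
\begin{equation}\label{eq:d}
 \sum_x p_c(x)v_c(x)=\frac1n\sum_{s,a}\big[1-p_c(a|s)\big]=\frac{d_c}{n},
\end{equation}
where $d_c$ is the number of free parameters. We let $n\to\infty$. The length
$\ell\le n$, the vocabulary, the contexts and the true densities may all depend
on $n$, subject to two conditions:
\begin{itemize}
\item[(A1)] the smallest nonzero $\lambda_c(s,a)$, called $\lambda_*$, satisfies
 $\lambda_*/\log n\to\infty$;
\item[(A2)] $v_c(x)\le V$ whenever $p_c(x)>0$, for a constant $V$.
\end{itemize}
Every next-token probability is thus learned accurately. However, $d_c$ may be
proportional to $n$, and the small errors may add up to order one over a jet.

We write $y(\epsilon)$ for the smallest mistag rate at signal efficiency
$\epsilon\in(0,1)$, and $R=1/y$ for the rejection. The minimum of
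$t(1-\epsilon_S)+\epsilon_B$ over all taggers is the risk $\risk(t)$, which
determines $y$ by convex duality:
\begin{equation}\label{eq:dual}
 \risk(t)=\sum_x\min\{t\,p_S(x),p_B(x)\},\qquad
 y(\epsilon)=\max_{0\le t\le 1/(1-\epsilon)}\big[\risk(t)-t(1-\epsilon)\big].
\end{equation}
Larger $t$ are not needed because $\risk\le1$. Three curves are of interest.
The \emph{true limit} $y_0$ is Eq.~\eqref{eq:dual} itself. The \emph{surrogate
limit} $\hat y$ has $\hat p_c$ in place of $p_c$, as in
Refs.~\cite{Geuskens,Koller}. The \emph{trained limit} $y_{\rm tr}$ is the best
curve attainable on fresh synthetic jets by any procedure that receives $m$
synthetic jets per class, with both efficiencies averaged over all training
samples. The procedure may use unlimited computation and may know $p_S$, $p_B$
and the fitting method. It has no other access to the generators or their
training jets.

Finally, we define a family of reference curves. Suppose that each true jet came
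with an additional Gaussian observable of unit variance and mean $\pm\sigma/2$
for signal and background, where $\sigma^2=\kappa\,v(x)$. Let $y_\kappa=1/R_\kappa$
be the optimal curve for such jets, so that $\kappa=0$ is the true limit. The
observable adds a term $\mathcal N(\pm\sigma^2/2,\sigma^2)$ to
$L=\log(p_S/p_B)$. The risk is therefore
\begin{equation}\label{eq:family}
 \risk_\kappa(t)=\sum_x\big[t\,p_S\,\Phi(-h_+)+p_B\,\Phi(h_-)\big],\qquad
 h_\pm=\frac{L(x)+\log t}{\sigma}\pm\frac{\sigma}{2}.
\end{equation}
Here $\Phi$ is the normal distribution function, the sum runs over the common
support of $p_S$ and $p_B$, and $\sigma=0$ is understood as a limit.

\section{Results}

\begin{theorem}[Gap law]\label{thm:law}
Assume (A1), (A2) and $m/n\to\rho\in(0,\infty)$. Then, for each
$\epsilon\in(0,1)$,
\begin{equation}
 \hat y(\epsilon)-y_1(\epsilon)\to0\ \text{ in probability},\qquad
 y_{\rm tr}(\epsilon)-y_\kappa(\epsilon)\to0,\qquad
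 \kappa=\lim\frac{m}{n+m}.
\end{equation}
\end{theorem}

Whenever $R_1$ stays bounded, the surrogate thus overstates the true rejection by
the factor $R_1/R_0$, and the smallest gap that any tagger can leave is
$R_1/R_\kappa$. For $m\ll n$ the spurious information cannot be used. It becomes
learnable in a crossover at $m\approx n$, which is where Ref.~\cite{Kasieczka}
observed the break. For the choice $m=n$ of Refs.~\cite{Geuskens,Koller}, half of
$v(x)$ is out of reach of every architecture, even with complete knowledge of the
true physics.

\paragraph{Dependence on the jet class.}
The gap at a given working point is controlled by the jets on the decision
boundary.

\begin{proposition}\label{prop:gap}
Let $v>0$ on the common support, and let $\epsilon<1$ exceed the signal
probability outside it. Let $\bar v_u(\epsilon)$ be the mean of $v(x)$
conditional on lying exactly at the optimal cut of the reference problem with
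parameter $u$. Then, for $0\le\kappa\le1$,
\begin{equation}\label{eq:gap}
 \log\frac{R_1(\epsilon)}{R_\kappa(\epsilon)}
 =\frac12\int_\kappa^1\bar v_u(\epsilon)\,
   \frac{y_u'(\epsilon)^2}{y_u(\epsilon)\,y_u''(\epsilon)}\,du .
\end{equation}
The last factor is at least one wherever $\log R_u$ is convex in $\epsilon$.
\end{proposition}

\begin{proof}
Let $\phi=\Phi'$. Since $t\,p_S\,\phi(h_+)=p_B\,\phi(h_-)$, differentiating
Eq.~\eqref{eq:family} gives
\[
 \partial_t^2\risk_u=-\frac1t\sum_x\frac{p_S\,\phi(h_+)}{\sigma},\qquad
 \partial_u\risk_u=-\frac t2\sum_x v\,\frac{p_S\,\phi(h_+)}{\sigma}.
\]
The weight $p_S\phi(h_+)/\sigma$ is proportional to the probability of $x$ at the
cut. Hence $\partial_u\risk_u=\frac12\bar v_u t^2\partial_t^2\risk_u$, which has
the form of Dupire's equation~\cite{Dupire}. The maximum in Eq.~\eqref{eq:dual}
is attained where $\partial_t\risk_u=1-\epsilon$. There $y_u'=t$,
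$y_u''=-1/\partial_t^2\risk_u$ and $\partial_uy_u=\partial_u\risk_u$. Thus
$\partial_u y_u=-\bar v_u\,y_u'^2/(2y_u'')$. Dividing by $y_u$ and integrating
gives Eq.~\eqref{eq:gap}. Convexity of $\log R_u$ means $y_uy_u''\le y_u'^2$.
\end{proof}

The noise of signal-like jets can far exceed the average in Eq.~\eqref{eq:d}.
Restricting that sum to a region $A$ with $p_B(A)=1/R$ gives the exact identity
\begin{equation}\label{eq:amp}
 \E_B[v_B\,|\,A]=\frac{R\,d_A}{n},\qquad
 d_A=\sum_{s,a}\big[1-p_B(a|s)\big]\,p_B\big(A\,|\,(s,a)\text{ occurs}\big).
\end{equation}
The number $d_A$ counts the parameters of the QCD generator that serve the region
$A$, and only $n/R$ QCD training jets fall there. For $n=10^7$ and $R=550$ this
is about 18\,000 jets.

A simple example isolates the effect. Let the first token record whether the hard
structure is signal-like. This holds for all signal jets and for a fraction $b$
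of QCD jets. Let the other tokens, representing the radiation, be independent
fair bits in both classes. Take as context the position, the first token and the
preceding $k$ bits, and let $d$ be the number of such contexts per value of the
first token. With $2^k\sim n/\log^2n$ and $\ell\sim\log^2n$ up to constant
factors, (A1) and (A2) hold for any fixed limit of $d/n$. All signal-like jets
have $L=-\log b$, $v_S=d/n$ and $v_B=d/(nb)+o(1)$. It follows that
$y_\kappa=b\,\Phi(\Phi^{-1}(\epsilon)-\sqrt{\kappa v})$. At $\epsilon=1/2$, where
$R_0=2/b$,
\begin{equation}\label{eq:example}
 R_\kappa=\frac{R_0}{2\,\Phi(-\sqrt{\kappa v})},\qquad
 v=\frac dn\Big(1+\frac{R_0}{2}\Big)+o(1).
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
True rejection $R_0$            & 20   & 100  & 500  & 1000\\
Noise $v$                       & 0.11 & 0.51 & 2.51 & 5.01\\
Inflation $R_1/R_0$             & 1.35 & 2.10 & 8.8  & 40\\
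Unavoidable gap $R_1/R_{1/2}$   & 1.10 & 1.29 & 2.3  & 4.5\\
\hline
\end{tabular}
\caption{Values of Eq.~\eqref{eq:example} for $m=n$ and the illustrative choice
$d/n=0.01$.}
\label{tab:example}
\end{table}

Table~\ref{tab:example} shows the pattern reported in Ref.~\cite{Koller}: a small
gap for hard tasks and a large one for easy tasks. Here the radiation, the
architecture and the sample sizes are the same in every column, and the first
token carries all the true information. The pattern therefore does not by itself
indicate richer substructure or different stochasticity.

Global checks are insensitive to the effect. By Lemma~\ref{lem:clt} below, the
expected total variation distance between $\hat p_c$ and $p_c$ is
$\sum_xp_c[2\Phi(\sqrt{v_c}/2)-1]+o(1)\le\sqrt{d_c/(2\pi n)}+o(1)$. This is below
$0.06$ throughout Table~\ref{tab:example}. The relevant convergence criterion is
instead that the integral in Eq.~\eqref{eq:gap} be small at $\kappa=0$. At fixed
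architecture $v\propto1/n$, and in the example the criterion reads $n\gg R_0d$.

\paragraph{Recovering the true limit.}
The inflation can be removed without meeting this criterion. Split the training
jets of each class into two halves and fit a generator to each. Let $\mu_c(x)$ and
$\delta_c(x)$ be half the sum and half the difference of the two log-densities.
By Lemma~\ref{lem:clt}, they are asymptotically independent, with
$\mu_c\sim\mathcal N(\log p_c-v_c,v_c)$ and $\delta_c\sim\mathcal N(0,v_c)$. For
these Gaussians, and with $\gamma(\omega)^2=\omega^2+2i\omega$,
\begin{equation}\label{eq:unbiased}
 \E\big[e^{i\omega\mu_c}\cosh(\gamma(\omega)\delta_c)\big]
 =p_c^{\,i\omega}\,e^{-i\omega v_c-\omega^2v_c/2}\,e^{\gamma(\omega)^2v_c/2}
 =p_c(x)^{i\omega}.
\end{equation}
The unknown noise cancels jet by jet. The use of replicates to undo Gaussian
errors comes from measurement-error theory~\cite{Stefanski,McIntyre}. Here the
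term $2i\omega$ also removes the shift of the mean, which depends on the noise.

To use Eq.~\eqref{eq:unbiased}, write the true risk as
\begin{equation}\label{eq:psi}
 \risk_0(t)=\sum_x(t\,p_S+p_B)\,\psi(L+\log t),\qquad \psi(u)=\frac1{1+e^{|u|}}.
\end{equation}
Let $g$ be the probability density proportional to $(\sin(u/4)/u)^4$, whose
Fourier transform is supported in $[-1,1]$. For a bandwidth $\Omega\ge1$, the
convolution of $\psi$ with $\Omega g(\Omega u)$ has the form
$\psi_\Omega(u)=\int_{-\Omega}^{\Omega}\tilde\psi_\Omega(\omega)e^{i\omega u}d\omega$.
With the cutoff $\chi(z)=\min\{1,\max\{0,2-|z|/\Omega^2\}\}$, define the real
weight
\begin{equation}\label{eq:F}
 F_t(x)=\chi(\delta_S)\chi(\delta_B)\int_{-\Omega}^{\Omega}
 \tilde\psi_\Omega(\omega)\,e^{i\omega(\mu_S-\mu_B+\log t)}
 \cosh(\gamma(\omega)\delta_S)\cosh(\gamma(-\omega)\delta_B)\,d\omega .
\end{equation}
Set $F_t=0$ if $t=0$ or if one of the four densities vanishes. Let
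$\langle\cdot\rangle_c$ be the average over held-out true jets of class $c$. The
estimate is
\begin{equation}\label{eq:est}
 y_{\rm est}(\epsilon)=\max_t\big[t\langle F_t\rangle_S+\langle F_t\rangle_B
 -t(1-\epsilon)\big],
\end{equation}
where $t$ runs over the multiples of $1/\Omega$ in $[0,1/(1-\epsilon)]$.

\begin{theorem}[Consistency]\label{thm:est}
Assume (A1) and (A2), and let the number of held-out jets per class tend to
infinity. There is a constant $c_0=c_0(V,\epsilon)$ such that, for every fixed
$\Omega\ge1$,
\[
 \Pr\big(|y_{\rm est}(\epsilon)-y_0(\epsilon)|>c_0/\Omega\big)\to0 .
\]
Hence $y_{\rm est}-y_0\to0$ in probability if $\Omega\to\infty$ sufficiently
slowly.
\end{theorem}

In every column of Table~\ref{tab:example}, this estimate converges to the true
rejection, while the surrogate limit remains too high by the listed factor.

The estimate can even measure a limit that no tagger can reach from the same
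data. Suppose that each context is determined by the previous context and token,
as in the example. By induction over the position, $\hat p_c$ then gives each
pair $(s,a)$ exactly its training frequency. By the Chernoff bound, the
generators themselves satisfy (A1) and (A2) for sample size $m$, with a modified
$V$ and with probability tending to one. We may therefore treat them as the truth
and apply Theorem~\ref{thm:est} to the $m$ synthetic jets, holding out $o(m)$ of
them. This recovers $R_1$, although no tagger trained on these jets exceeds
$R_\kappa$. A separation of this kind is known for linear
prediction~\cite{Kong}.

\section{Outlook}

For the generators considered here, the true limit, the trained limit and the
surrogate limit are the members $\kappa=0$, $m/(n+m)$ and $1$ of one family of
ROC curves. This determines how the gap depends on the jet class and on both
sample sizes. The true limit can be recovered from the same training jets by
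fitting two generators per class in place of one.

We have not determined the limit for JetClass, nor shown that this mechanism
accounts for the whole gap seen with transformers. Transformers learn their
contexts, share parameters between them and can be biased. The proofs of
Theorem~\ref{thm:est} and of the first half of Theorem~\ref{thm:law} carry over to
any architecture whose densities are unbiased, log-normal under retraining and
decorrelated between different jets, in the sense of Lemma~\ref{lem:clt}(a,b) and
Eq.~\eqref{eq:C2}. The last two properties can be tested by retraining, but the
first cannot. As in any deconvolution, the variance of Eq.~\eqref{eq:F} grows
quickly with $\Omega^2v$, so its accuracy at realistic sample sizes needs a
numerical study. The reference models of Ref.~\cite{Pang}, for which the true
limit is known, would be a natural setting.

\appendix
\section{Proofs}

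We use two standard facts. First, a sum of martingale differences converges in law
to $\mathcal N(0,\sigma^2)$ if the summed conditional variances tend in
probability to the constant $\sigma^2$ and the summed fourth moments tend to
zero~\cite[Corollary~3.1]{Hall}. Second, the Kullback--Leibler divergence, and
hence mutual information, is lower semicontinuous under weak
convergence~\cite{Posner}. We omit the class index where possible.

\paragraph{Reduction to bits.}
Write each token as a bit string of fixed length. The context of a bit is the
context of its token together with the earlier bits of that token. The observed
frequencies and the sum in Eq.~\eqref{eq:v} telescope, so $p$, $\hat p$, $v$ and
$d$ are unchanged, and (A1) still holds. There are at most $n^2$ token contexts,
so by (A1) all of them are seen in training with probability tending to one. We
may then ignore the contexts whose bit is deterministic. There remain $d\le Vn$
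contexts. We order them by position, so that a jet meets them in increasing order
and at most once each. Let $\theta_s$ be the true probability of the bit $1$ at
$s$, and $\lambda_s=\lambda(s)$. Then
$\lambda_s\theta_s(1-\theta_s)\ge\lambda_*/2$.

Attach to each $s$ an independent infinite list of independent
Bernoulli$(\theta_s)$ bits. Generate the training set context by context, giving
the first $N_s$ entries of the list to the $N_s$ jets that reach $s$. The number
$N_s$ depends only on earlier lists and is binomial with mean $\lambda_s$. Choose
$\eta\to0$ with $\eta^2\lambda_*/\log n\to\infty$. By the Chernoff and union
bounds, all $N_s$ lie in $[(1-\eta)\lambda_s,(1+\eta)\lambda_s]$ with probability
tending to one. We replace $N_s$ by the nearest integer in this interval, and let
the fitted value $\hat\theta_s$ be the mean of that many entries. This alters the
generator only on an event of vanishing probability. Since all losses are
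bounded, it does not affect the theorems.

Generate the synthetic jets in the same order. Let $M_s$ of them reach $s$, and
let $J_s$ of these have the bit $1$. Write $\E_s$ for the expectation given the
lists and synthetic bits of all earlier contexts. Under this conditioning $N_s$
and $M_s$ are fixed, and
\begin{equation}\label{eq:two}
 N_s\hat\theta_s\sim{\rm Bin}(N_s,\theta_s),\qquad
 J_s\,|\,\hat\theta_s\sim{\rm Bin}(M_s,\hat\theta_s).
\end{equation}
Let $q_m$ be the autoregressive density with bit probabilities
\begin{equation}
 \tilde\theta_s=\frac{\lambda_s\theta_s+J_s}{\lambda_s+M_s}.
\end{equation}
We first find the fluctuations of $\hat p$ and $q_m$. We then show that $q_m$
extracts asymptotically all that the synthetic sample reveals about a new jet.

\paragraph{Fluctuations.}
Let $\theta_s(x)$ be the true probability of the bit that $x$ has at $s$. For two
jets that both meet $s$, put
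\[
 c_s(x,x')=\frac1{\lambda_s}\left[
 \frac{\mathbf 1\{\text{their bits at $s$ agree}\}}{\theta_s(x)}-1\right],
\]
and let $C(x,x')$ be the sum over all such $s$. With $w_s(x)=c_s(x,x)$ we have
$\sum_sw_s=v$, $w_s\le1/\lambda_*$ and $c_s^2=w_s(x)w_s(x')$. In particular
$\sum_s|c_s|\le V$. For fixed $x$ and $x'\sim p$, the terms of $C$ are martingale
differences, so
\begin{equation}\label{eq:C2}
 \sum_{x'}p(x')\,C(x,x')^2
 =\sum_{s\text{ met by }x}\frac{\lambda_s}{n}\,\frac{w_s(x)}{\lambda_s}
 =\frac{v(x)}{n}\le\frac Vn .
\end{equation}

\begin{lemma}\label{lem:clt}
Let $r=\hat p/p$ and $\kappa=\rho/(1+\rho)$. Uniformly over $x,x'$ in the support
of $p$ and over $s$:
\begin{itemize}
\item[(a)] $\E\,r(x)=1$ and $\E\,r(x)r(x')=e^{C(x,x')}+o(1)$.
\item[(b)] $(\log r(x),\log r(x'))$ is asymptotically Gaussian, with means
 $-v(x)/2$ and $-v(x')/2$, variances $v(x)$ and $v(x')$, and covariance $C(x,x')$.
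\item[(c)] $\E(M_s/\lambda_s-\rho)^2\to0$.
\item[(d)] $q_m(x)/p(x)$ has mean one and bounded second moment, and its
 logarithm is asymptotically $\mathcal N(-\kappa v(x)/2,\kappa v(x))$.
\end{itemize}
In (b) and (d), the ratios are positive with probability tending to one, and the
bounded-Lipschitz distance to the Gaussian law tends to zero.
\end{lemma}

\begin{proof}
We have $r(x)=\prod_s(1+\Delta_s)$, with
$\Delta_s=\pm(\hat\theta_s-\theta_s)/\theta_s(x)$. A binomial variable of variance
$\tau$ has fourth central moment at most $3\tau^2+\tau$. Hence Eq.~\eqref{eq:two}
gives
\[
 \E_s\Delta_s=0,\qquad \E_s\Delta_s(x)\Delta_s(x')=c_s\,(1+O(\eta)),\qquad
 \E_s\Delta_s^4=O(w_s^2).
\]
All factors $1+\Delta_s$ are nonnegative. Successive conditioning therefore gives
$\E r=1$ and places $\E\,r(x)r(x')$ between the products
$\prod_s[1+c_s\pm O(\eta)|c_s|]$. Both equal $e^C+o(1)$, which proves (a).

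For (b) it suffices to consider sequences of jets along which the bounded
quantities $v(x)$, $v(x')$ and $C$ converge. Since
$\sum_sw_s^2\le V/\lambda_*\to0$, the martingale limit theorem applies to every
linear combination of $\sum_s\Delta_s(x)$ and $\sum_s\Delta_s(x')$. The
fourth-moment bound also gives $\max_s|\Delta_s|\to0$ and
$\sum_s\Delta_s^2-v\to0$ in probability. Thus
$\log r-\sum_s\Delta_s+v/2\to0$ in probability, which proves (b).

For (c), let $A$ be the set of jets that meet $s$, so that $p(A)=\lambda_s/n$. By
(a), Eq.~\eqref{eq:C2} and the Cauchy--Schwarz inequality,
\[
 \E\Big(\frac{\hat p(A)}{p(A)}-1\Big)^2
 =\sum_{x,x'\in A}\frac{p(x)p(x')}{p(A)^2}\big(e^{C(x,x')}-1\big)+o(1)
 \le e^V\sqrt{V/\lambda_s}+o(1).
\]
Given the generator, $M_s\sim{\rm Bin}(m,\hat p(A))$, and (c) follows.

For (d), write $q_m/p=\prod_s(1+\tilde\Delta_s)$, where
\[
 \tilde\Delta_s=\pm\frac{M_s(\hat\theta_s-\theta_s)+(J_s-M_s\hat\theta_s)}
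 {(\lambda_s+M_s)\,\theta_s(x)} .
\]
Equation~\eqref{eq:two} gives $\E_s\tilde\Delta_s=0$ and
\[
 \E_s\tilde\Delta_s^2
 =w_s\,\frac{\lambda_sM_s\,[1+(M_s-1)/N_s]}{(\lambda_s+M_s)^2}.
\]
The fraction is bounded for all $M_s$. By (c) it tends in mean, uniformly in $s$,
to $\rho(1+\rho)/(1+\rho)^2=\kappa$. Apply the binomial moment bound to both terms
of the numerator of $\tilde\Delta_s$, using
$\E_s[\hat\theta_s^2(1-\hat\theta_s)^2]=O(\theta_s^2(1-\theta_s)^2)$. This gives
$\E_s\tilde\Delta_s^4=O(w_s^2)$ for all $M_s$. The arguments for (a) and (b) now
prove (d).
\end{proof}

\paragraph{Optimal use of the synthetic sample.}
Let $\bar p_j$ be the conditional mean of $\hat p$ given $j$ synthetic jets, and
let $q_j$ be built from the same jets. The next proof is related to the
redundancy expansion of Bayesian mixtures~\cite{Clarke}, but here the prior is
as informative as the data.

\begin{lemma}\label{lem:bayes}
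If $m/n\to\rho\in(0,\infty)$, then $\sum_{j<m}\E\,\KL(\bar p_j\|q_j)=o(n)$.
\end{lemma}

\begin{proof}
Let $P$ be the law of the $m$ synthetic jets. Let $Q$ be the law they would have
if the $\hat\theta_s$ were independent
Beta$(\lambda_s\theta_s,\lambda_s(1-\theta_s))$ variables. The law of jet $j+1$
given the first $j$ is $\bar p_j$ under $P$ and $q_j$ under $Q$. By the chain rule
over jets, the sum in the lemma equals $\KL(P\|Q)$.

Now apply the chain rule over contexts. By convexity, conditioning $P$ also on the
earlier lists can only increase each term. Hence $\KL(P\|Q)\le\sum_s\E K_s$, where
$K_s$ is the divergence of the law of $M_s$ bits under Eq.~\eqref{eq:two} from
their law under the Beta mixture. Since $d\le Vn$, it remains to show that
$\max_s\E K_s\to0$.

Drop the index $s$, fix $N$ and $M$, and let $\kl$ denote the divergence between
two Bernoulli laws. Under the Beta mixture, a string with $J$ ones has probability
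\[
 Q_J=\frac{{\rm B}(\lambda\theta+J,\ \lambda(1-\theta)+M-J)}
          {{\rm B}(\lambda\theta,\ \lambda(1-\theta))}.
\]
All arguments are at least $\lambda_*$, so Stirling's formula gives, uniformly in
$J$ and $M$,
\[
 \log\frac{Q_J}{\theta^J(1-\theta)^{M-J}}
 =(\lambda+M)\,\kl(\tilde\theta\|\theta)
 -\frac12\log\frac{(\lambda+M)\tilde\theta(1-\tilde\theta)}{\lambda\theta(1-\theta)}
 +O(1/\lambda_*).
\]
The divergence of the actual law of the string from Bernoulli$(\theta)^{\otimes M}$
is $M\,\E\,\kl(\hat\theta\|\theta)-I(\hat\theta;J)$, where $I$ is the mutual
information. Since $\E\tilde\theta=\theta$, Jensen's inequality gives
$\E\log[\tilde\theta(1-\tilde\theta)]\le\log[\theta(1-\theta)]$. Therefore
\begin{equation}\label{eq:K}
 0\le K\le M\,\E\,\kl(\hat\theta\|\theta)-(\lambda+M)\,\E\,\kl(\tilde\theta\|\theta)
 -I(\hat\theta;J)+\tfrac12\log(1+M/\lambda)+O(1/\lambda_*).
\end{equation}

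Consider any sequence with $M/\lambda\to\rho$. We have $N/\lambda\to1$ and
$\lambda\theta(1-\theta)\to\infty$. The inequality
$u\log u-u+1\le\frac12(u-1)^2+\frac12|u-1|^3$ for $u\ge0$, together with the
binomial moment bound, shows that the first term of Eq.~\eqref{eq:K} is at most
$\rho/2+o(1)$. By the central limit theorem,
\[
 \frac{\big(\lambda(\hat\theta-\theta),\ J-M\theta\big)}{\sqrt{\lambda\theta(1-\theta)}}
 \ \Longrightarrow\ (Z_1,W),\qquad W=\rho Z_1+\sqrt\rho\,Z_2,
\]
with independent standard Gaussians $Z_1$ and $Z_2$. It follows that
$(\lambda+M)\kl(\tilde\theta\|\theta)$ converges in law to $W^2/(2+2\rho)$, whose
mean is $\rho/2$. Fatou's lemma and lower semicontinuity give
\[
 \liminf\,(\lambda+M)\,\E\,\kl(\tilde\theta\|\theta)\ge\frac\rho2,\qquad
 \liminf I(\hat\theta;J)\ge I(Z_1;W)=\tfrac12\log(1+\rho).
\]
The terms of Eq.~\eqref{eq:K} cancel in the limit, so $K\to0$.

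For arbitrary $M$, the bound
$\kl(\hat\theta\|\theta)\le(\hat\theta-\theta)^2/[\theta(1-\theta)]$ gives
$K=O(1+M/\lambda)$. Together with Lemma~\ref{lem:clt}(c), this proves
$\max_s\E K_s\to0$.
\end{proof}

\paragraph{Self-averaging.}
Consider a fixed number of independently trained generators of either class. Let
$\xi(x)$ be the vector of their values $\log r(x)$, and let $\xi^G(x)$ be the
corresponding Gaussian vector of Lemma~\ref{lem:clt}(b).

\begin{lemma}\label{lem:avg}
Let $0\le\nu(x)\le c_1\min\{p_S(x),p_B(x)\}$ for a constant $c_1$. Let the
functions $f_x$ be uniformly bounded and uniformly Lipschitz, with any bounded
value when some $r$ vanishes. Then
$\sum_x\nu(x)[f_x(\xi(x))-\E f_x(\xi^G(x))]\to0$ in probability.
\end{lemma}

\begin{proof}
Expand the second moment as a sum over pairs $(x,x')$. By Eq.~\eqref{eq:C2} and
Markov's inequality, the pairs with $|C(x,x')|>n^{-1/4}$ for some generator have
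total weight $O(n^{-1/2})$. For the other pairs, Lemma~\ref{lem:clt}(b) shows that
the law of $(\xi(x),\xi(x'))$ approaches, uniformly, the product of the laws of
$\xi^G(x)$ and $\xi^G(x')$. Their contribution is therefore $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
All risks are $1$-Lipschitz in $t$. By Eq.~\eqref{eq:dual}, it suffices to prove
their convergence at each fixed $t>0$.

Suppose first that $r_S$ and $r_B$ are independent log-normal variables with mean
one and log-variances $uv_S$ and $uv_B$. Put $\sigma^2=uv$. Reweighting by $r_S$ or
by $r_B$ gives $\log(r_S/r_B)$ the law $\mathcal N(\pm\sigma^2/2,\sigma^2)$,
respectively. Hence
\begin{equation}\label{eq:margrabe}
 \E\min\{t\,p_Sr_S,\ p_Br_B\}=t\,p_S\Phi(-h_+)+p_B\Phi(h_-),
\end{equation}
which is Margrabe's formula~\cite{Margrabe}. Its sum over $x$ is $\risk_u(t)$.

The surrogate risk is $\sum_x\min\{t\,p_Sr_S,p_Br_B\}$ with the actual ratios
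$r_c$. Jets with $|L|>\Lambda$ contribute at most $(1+t)e^{-\Lambda}$ in
expectation. Replacing $r_c$ by $\min\{r_c,e^\Lambda\}$ costs $O(e^{-\Lambda})$ in
expectation, because $\E r_c^2$ is bounded. The same bounds hold for the
log-normal variables. Lemma~\ref{lem:avg} applies to what remains, with
$\nu=p_S\mathbf 1\{|L|\le\Lambda\}$. Letting $n\to\infty$ and then
$\Lambda\to\infty$, Eq.~\eqref{eq:margrabe} with $u=1$ proves the first claim.

Given $j$ synthetic jets per class, a fresh synthetic jet of class $c$ has the law
$\bar p_{c,j}$. The smallest risk of any trained procedure is thus
\[
 \risk^{(j)}_{\rm tr}(t)=\E\sum_x\min\{t\,\bar p_{S,j}(x),\ \bar p_{B,j}(x)\}.
\]
It is non-increasing in $j$, since a procedure may ignore data. Apply
Lemma~\ref{lem:bayes} to both classes with $2m$ in place of $m$. Averaging over
windows of suitable length $o(n)$ on either side of $m$ yields
$j_-\le m\le j_+$, with $j_\pm=m+o(n)$, at which
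$\sum_c\E\,\KL(\bar p_{c,j}\|q_{c,j})\to0$. By Pinsker's inequality we may replace
$\bar p_{c,j_\pm}$ by $q_{c,j_\pm}$ at a cost $o(1)$. Lemma~\ref{lem:clt}(d), the
same truncation and Eq.~\eqref{eq:margrabe} with $u=\kappa$ then give
$\risk^{(j_\pm)}_{\rm tr}(t)=\risk_\kappa(t)+o(1)$. By monotonicity the same holds
at $j=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
A half-sample generator satisfies (A1) and (A2) with noise $2v_c$, which gives the
Gaussian laws used in Eq.~\eqref{eq:unbiased}. Under these laws, and without the
cutoffs, the mean of $F_t(x)$ is exactly $\psi_\Omega(L+\log t)$. We have
$|\tilde\psi_\Omega|\le1$ and $|\gamma(\omega)|\le\Omega+1$. The cutoffs act with
probability at most $4e^{-\Omega^4/(2V)}$. By the Cauchy--Schwarz inequality they
change the mean by at most
\[
 4\Omega\exp\big[2V(\Omega+1)^2-\Omega^4/(4V)\big]=O(1/\Omega).
\]
Also $|\psi_\Omega-\psi|=O(1/\Omega)$, because $\psi$ is Lipschitz and $g$ has a
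finite first moment. By Eq.~\eqref{eq:psi}, the Gaussian mean of
$T=\sum_x(t\,p_S+p_B)F_t$ is therefore $\risk_0(t)+O((1+t)/\Omega)$, with a constant
depending only on $V$. Jets outside the common support contribute zero to both
sides.

Now fix $\Omega$ and $t$. The weight $F_t$ is a bounded Lipschitz function of
$(\mu_S-\mu_B,\delta_S,\delta_B)$. By the Riemann--Lebesgue lemma it tends to zero
as $|\mu_S-\mu_B|\to\infty$, uniformly over the compact range of
$(\delta_S,\delta_B)$ allowed by the cutoffs. By Lemma~\ref{lem:clt}(b),
$\mu_S-\mu_B-L$ is bounded in probability, uniformly in $x$. Hence the jets with
$|L|>\Lambda$ contribute negligibly to $T$ and to its Gaussian mean, as
$n\to\infty$ and then $\Lambda\to\infty$. For the other jets,
Lemma~\ref{lem:avg} applies with $\nu=(t\,p_S+p_B)\mathbf 1\{|L|\le\Lambda\}$. So
$T$ minus its Gaussian mean tends to zero in probability.

Since $F_t$ is bounded, Chebyshev's inequality gives
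$t\langle F_t\rangle_S+\langle F_t\rangle_B-T\to0$ in probability. The grid in
Eq.~\eqref{eq:est} is finite, and restricting Eq.~\eqref{eq:dual} to it changes
the maximum by at most $1/\Omega$. This proves the bound. A diagonal argument
gives the statement for slowly growing $\Omega$.
\end{proof}

\end{document}
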